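\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,vmargin={3.5cm,3.5cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\D{{\mathbb D}}
\def\P{{\mathbb P}}
\def\dd{\mathrm{d}}
\def\noi{\noindent}
\def\rem{\noindent{\bf Remark. }}

\title{Total disconnectedness of critical\\ super-tree random measures in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The $B$-ary super-tree random measure with geometric offspring distribution of mean $\mu=B^2$ has the genealogy of super-Brownian motion at a fixed time, the Gaussian displacements being replaced by uniform $B$-adic digits. Perkins and S\'enizergues proved that its support is totally disconnected in dimension $d\geq 3$. We settle the remaining case by showing that, for every $B\geq 2$, the support is also totally disconnected in the plane. The value $\mu=B^2$ is the exact threshold for this property. More generally, in any dimension $d\geq 2$, the support has topological dimension at most $d-2$ if $\mu\leq B^d$, and it is the closure of its interior if $\mu>B^d$. The main tool is a coupling under which two populations, with arbitrarily large initial densities, occupy no common cube after a deterministic number of generations.
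\end{abstract}

\section{Introduction}

The subject of this work is the topology of the support of certain random measures generated by branching. The motivation is a question of Dawson, now more than thirty years old: Is the closed support of super-Brownian motion at a fixed time totally disconnected? The answer is yes in dimension $d\geq 4$ (see \cite{Ab} and \cite[Section III.6]{Pe}). When $d=3$, Tribe \cite{Tr} proved that almost every point, with respect to the random measure, has a trivial connected component. The question is open in dimensions two and three. Perkins and S\'enizergues \cite{PS} studied it for a class of the super-tree random measures of \cite{ADHP}, and resolved it partially in that setting. We answer the planar question for the member of this class that has the same genealogy as super-Brownian motion.

Let us describe the model. Fix integers $d\geq 2$ and $B\geq 2$, and a real $\mu>1$. Consider a Galton--Watson tree with the geometric offspring distribution
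\begin{equation}
\label{geom}
\P(Z=k)=\frac1\mu\Big(1-\frac1\mu\Big)^{k-1},\qquad k\geq 1,
\end{equation}
whose mean is $\mu$. Each individual is assigned a closed cube. The root receives $[0,1]^d$. If an individual has received the cube $Q$, we divide $Q$ into $B^d$ congruent subcubes, and each child of this individual picks one of them uniformly at random, independently of all other choices. In particular, several individuals may share a cube. We let $S_n$ be the union of the cubes of the individuals of generation $n$, and we set
$$S:=\bigcap_{n\geq 0}S_n.$$
If each individual of generation $n$ puts a mass $\mu^{-n}$ at the lower corner of its cube, the resulting measures converge a.s.~as $n\to\infty$. The limit is the $B$-ary super-tree random measure, and $S$ is its closed support.

The case $\mu=B^2$ is of special interest. In a single family of super-Brownian motion, the ancestors at times $1-B^{-2n}$, $n\geq 0$, of the population alive at time $1$ form a Galton--Watson tree with offspring distribution \eqref{geom} and $\mu=B^2$. The displacements between generations $n$ and $n+1$ are Gaussian and of order $B^{-n}$ (see \cite[Section 3]{PS} for this connection). To obtain $S$, one keeps the tree and replaces these displacements by independent uniform digits.

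\begin{theorem}
\label{plane}
Suppose that $d=2$, and let $B\geq 2$ be arbitrary. If $\mu\leq B^2$, then $S$ is a.s.~totally disconnected. If $\mu>B^2$, then $S$ is a.s.~the closure of its interior.
\end{theorem}

The second assertion is elementary and is included to show that the first one is sharp. The main content of the theorem is the critical case $\mu=B^2$.

Perkins and S\'enizergues \cite{PS} allow general offspring distributions, and give separate sufficient conditions for total disconnectedness and for the existence of nontrivial components. For the mean $B^2$, the first of these conditions applies when $d\geq 3$, dimension three being borderline, so that it does not reach the plane. When $d=2$ they obtain nontrivial components, for suitable choices of $B$ and of the offspring distribution with mean $B^2$, under the numerically well-supported assumption that the site percolation threshold $p_c(\Z^2)$ is less than $1-e^{-1}$. To see where this number comes from, take a Poisson offspring distribution. Each individual then occupies each subsquare independently with probability $1-e^{-1}$. Hence the support contains a Mandelbrot fractal percolation set \cite{CCD}, and the threshold of the latter model tends to $p_c(\Z^2)$ as $B\to\infty$ \cite{CC}. Such results suggest that the support of planar super-Brownian motion might have nontrivial components. Theorem \ref{plane} shows that the conclusion is reversed when one uses the offspring distribution that actually occurs in super-Brownian motion.

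The planar theorem has consequences in every dimension. Throughout, $\dim$ denotes topological dimension.

\begin{theorem}
\label{higher}
Let $d\geq 2$ and $B\geq 2$. If $\mu\leq B^d$, then a.s.~$\dim S\leq d-2$, and $D\backslash S$ is connected for every connected open subset $D$ of $\R^d$. If $\mu>B^d$, then $S$ is a.s.~the closure of its interior.
\end{theorem}

Thus the topological dimension of $S$ skips the value $d-1$. We will also see that $\dim S=1$ when $d=3$, $\mu=B^3$ and $B$ is large, so that total disconnectedness at the critical mean $B^d$ is specific to the plane.

\medskip
\rem We do not answer Dawson's question for super-Brownian motion itself. Our proof uses the fact that the descendants of an individual remain in its cube, and this fails for Gaussian displacements.

\medskip
Here is the idea of the proof. We start from a Poisson number of ancestors, with a large mean. Along a nested sequence of squares, a suitably weighted population size is a Feller diffusion observed at integer times. We construct two copies of the whole system, whose Feller diffusions are driven by opposite Brownian motions. The sum of the square roots of the two diffusions then has no martingale part and a negative drift. It follows that, after a deterministic number of generations, no square is occupied in both copies. On the other hand, if $S$ had nontrivial components, a dense enough system would cross a certain square with probability close to one. With positive probability, one copy would cross it horizontally and the other one vertically, which planarity forbids.

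Several of these ingredients have precedents. Coupling diffusions by reflecting the noise is classical \cite{LR}, although it is usually done to make them meet. Couplings that keep two random walk traces disjoint were studied by Benjamini and Kozma \cite{BK}. Our coupling is related to the sign symmetry of the Gaussian free field in the generalized Ray--Knight theorem \cite{EKMRS,Lu}, which we will not need. The incompatibility of horizontal and vertical crossings is the usual duality argument of planar percolation.

In Section \ref{prelim}, we introduce the Poisson system and collect the topological facts that we use. The coupling is constructed in Section \ref{sec-coupling}, and Section \ref{sec-lemmas} contains three auxiliary lemmas. Theorem \ref{plane} is proved in Section \ref{sec-proof}, and Theorem \ref{higher} is derived from it in Section \ref{sec-higher}.

\section{Preliminaries about the branching system}
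\label{prelim}

\noi{\bf Cubes and the branching property.} For $n\geq 0$, an $n$-cube is a set of the form $B^{-n}(z+[0,1]^d)$ with $z\in\Z^d$. When $d=2$ we speak of $n$-squares. The parent of an $(n+1)$-cube is the $n$-cube that contains it. We set
$$\D:=\bigcup_{n\geq 0}B^{-n}\Z,\qquad c:=\mu B^{-d}.$$

The law of $S$ is invariant under the symmetries of $[0,1]^d$. By a copy of $S$ in a cube $Q$, we mean a random set distributed as the image of $S$ under the map $x\mapsto B^{-n}(z+x)$ that sends $[0,1]^d$ onto $Q$. Conditionally on generations $0$ to $k$, the set $S$ is the union of independent copies of $S$, one in the cube of each individual of generation $k$. The number of these individuals tends to infinity a.s. Consequently, each of the two events ``$S$ has nonempty interior'' and ``$S$ is not totally disconnected'' has probability $0$ or $1$.

\medskip
\noi{\bf The Poisson system.} Let $\ell>0$. At generation $0$, we put independently in each $0$-cube a Poisson number of particles, with mean $\ell$. Every particle carries an independent exponential weight with mean $1$. A particle of generation $n$, with cube $Q$ and weight $e$, has a Poisson number of children with mean $ce$ in each $(n+1)$-cube contained in $Q$, all these numbers being conditionally independent. An $n$-cube is said to be occupied if it is the cube of some particle of generation $n$. We define
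$$\Sigma^\ell:=\bigcap_{n\geq 0}\ \bigcup\{Q: Q\hbox{ is an occupied $n$-cube}\}.$$

Let us relate $\Sigma^\ell$ to $S$. The total number of children of a particle has generating function
$$f(s)=\int_0^\infty e^{-t}\,e^{-\mu t(1-s)}\,\dd t=\frac{1}{1+\mu(1-s)},$$
and, given the genealogy, the subcubes are chosen independently and uniformly. The extinction probability is $q=1/\mu$. Say that a particle is prolific if it has an infinite line of descent. By a classical result \cite[Section I.12]{AN}, the prolific descendants of a prolific particle form a Galton--Watson tree with generating function
$$\frac{f(q+(1-q)s)-q}{1-q}=\frac{s}{\mu-(\mu-1)s},$$
which is the generating function of \eqref{geom}. By K\"onig's lemma, a point belongs to $\Sigma^\ell$ if and only if it belongs to all the cubes of some infinite line of descent. We have thus obtained the following description.
\begin{enumerate}
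\item[(P)] The set $\Sigma^\ell$ is a union of independent copies of $S$ in $0$-cubes. The numbers of copies in the different $0$-cubes are independent and Poisson with mean $\ell(1-1/\mu)$.
\end{enumerate}
In particular, if $m\geq 1$ is an integer, $\Sigma^m$ is distributed as the union of $m$ independent copies of $\Sigma^1$. The Poisson system also makes sense when $0<\mu\leq 1$, and in that case $\Sigma^\ell=\varnothing$ a.s.

\medskip
\noi{\bf The weight field.} For every $n$-cube $Q$, let $L(Q)$ be the sum of the weights of the particles of generation $n$ whose cube is $Q$. Then $Q$ is occupied if and only if $L(Q)>0$, so that $\Sigma^\ell$ is a function of $L$. For $y\geq 0$, let $\pi_y$ be the law of the sum of a Poisson number, with mean $y$, of independent exponential variables with mean $1$. Thus,
\begin{equation}
\label{laplace}
\int e^{-\lambda z}\,\pi_y(\dd z)=\exp\Big(-\frac{\lambda y}{1+\lambda}\Big),\qquad\lambda\geq 0,
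\end{equation}
and $\pi_y$ is stochastically increasing in $y$. The law of $L$ is determined by two properties, both of which are immediate from the construction.
\begin{enumerate}
\item[(i)] The values of $L$ on the $0$-cubes are independent with law $\pi_\ell$.
\item[(ii)] Given the values of $L$ on all $k$-cubes, $k\leq n$, its values on the $(n+1)$-cubes are independent, and the value on a cube with parent $Q$ has law $\pi_{cL(Q)}$.
\end{enumerate}
A random function with these properties will be called a weight field with intensity $\ell$.

By iterating \eqref{laplace}, we get $\P(L(Q)=0)=e^{-\ell u_n}$ for every $n$-cube $Q$, where $u_0=1$ and $u_{n+1}=cu_n/(1+cu_n)$. If $c\leq 1$, then $u_n\leq 1/(n+1)$. A given point lies in at most $2^d$ of the $n$-cubes, and $\D^d$ is countable. Therefore,
\begin{equation}
\label{corners}
\Sigma^\ell\cap\D^d=\varnothing\quad\hbox{a.s., whenever }c\leq 1.
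\end{equation}

\medskip
\noi{\bf Topological facts.} A continuum is a nonempty compact connected set. It is nontrivial if it has more than one point. We will use the following standard results.
\begin{enumerate}
\item[(T1)] Each point of a nontrivial continuum belongs to nontrivial subcontinua of arbitrarily small diameter \cite[Chapter V]{Na}.
\item[(T2)] Let $a<a'$ and $b<b'$. A continuum contained in $\R\times(b,b')$ that meets both $\{x_1<a\}$ and $\{x_1>a'\}$ intersects every continuum contained in $(a,a')\times\R$ that meets both $\{x_2<b\}$ and $\{x_2>b'\}$.
\item[(T3)] A nonempty compact subset of $\R^d$ is totally disconnected if and only if it has dimension $0$. A countable union of closed subsets of $\R^d$ of dimension at most $k$ has dimension at most $k$ \cite[Chapters II and III]{HW}.
\item[(T4)] A connected open subset of $\R^d$ remains connected after the removal of a set of dimension at most $d-2$ \cite[Chapter IV]{HW}.
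\end{enumerate}
For polygonal paths, (T2) is a familiar consequence of the Jordan curve theorem. The general case follows because two disjoint continua have disjoint connected open neighborhoods.

The events that we consider assert the existence, inside a random closed set, of a continuum satisfying Borel conditions. They correspond to analytic sets, and they are measurable since we take our probability spaces to be complete.

\section{Coupling two weight fields}
\label{sec-coupling}

The next theorem is the key to our results. It holds in every dimension.

\begin{theorem}
\label{coupling}
Suppose that $\mu\leq B^d$, and let $\ell>0$. One can construct on the same probability space two weight fields $L$ and $L'$ with intensity $\ell$ such that, a.s.,
$$L(Q)\,L'(Q)=0\quad\hbox{for every $n$-cube $Q$ with }n+1\geq 2\ell.$$
\end{theorem}

The proof consists in applying the following lemma once in each cube.

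\begin{lemma}
\label{onestep}
There is a probability kernel $(\kappa_{y,y'})_{y,y'\geq 0}$ on $\R_+^2$ such that $\kappa_{y,y'}$ has marginals $\pi_y$ and $\pi_{y'}$ and, for $\kappa_{y,y'}$-almost every $(z,z')$ with $zz'>0$, we have $yy'>0$ and
$$\big(\sqrt z+\sqrt{z'}\big)^2\leq\big(\sqrt y+\sqrt{y'}\big)^2-2.$$
\end{lemma}

\begin{proof}
Let $\beta$ be a linear Brownian motion, and consider the nonnegative solutions of
$$\dd Y_t=\sqrt{2Y_t}\,\dd\beta_t,\quad Y_0=y,\qquad\qquad \dd Y'_t=-\sqrt{2Y'_t}\,\dd\beta_t,\quad Y'_0=y'.$$
The processes $2Y$ and $2Y'$ are squared Bessel processes of dimension $0$. Recall from \cite[Chapters IX and XI]{RY} that these equations have unique strong solutions, which depend measurably on the initial value and are absorbed at $0$. Moreover,
$$\mathbb{E}[e^{-\lambda Y_t}]=\exp\Big(-\frac{\lambda y}{1+\lambda t}\Big),$$
and similarly for $Y'$. We let $\kappa_{y,y'}$ be the law of $(Y_1,Y'_1)$. By \eqref{laplace}, it has the required marginals.

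Let $\tau:=\inf\{t\geq 0:Y_tY'_t=0\}$. On $[0,\tau)$, It\^o's formula gives
$$\dd\sqrt{Y_t}=\frac{\dd\beta_t}{\sqrt2}-\frac{\dd t}{4\sqrt{Y_t}},\qquad
\dd\sqrt{Y'_t}=-\frac{\dd\beta_t}{\sqrt2}-\frac{\dd t}{4\sqrt{Y'_t}}.$$
Hence $A_t:=\sqrt{Y_t}+\sqrt{Y'_t}$ is continuously differentiable on $[0,\tau)$, and
$$\frac{\dd}{\dd t}A_t^2=-\frac12\Big(\sqrt{Y_t}+\sqrt{Y'_t}\Big)\Big(\frac1{\sqrt{Y_t}}+\frac1{\sqrt{Y'_t}}\Big)\leq-2.$$
Since $0$ is absorbing, the condition $Y_1Y'_1>0$ implies $\tau>1$. It then follows that $yy'>0$ and $A_1^2\leq A_0^2-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coupling}]
We construct the pairs $(L(Q),L'(Q))$ one generation at a time. On the $0$-cubes, they are independent with law $\kappa_{\ell,\ell}$. Given all pairs up to generation $n$, the pairs on the $(n+1)$-cubes are independent, and the pair on a cube with parent $Q$ has law $\kappa_{cL(Q),cL'(Q)}$. The first marginal of $\kappa_{y,y'}$ does not depend on $y'$, and the second one does not depend on $y$. Thus each of $L$ and $L'$ satisfies properties (i) and (ii).

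By Lemma \ref{onestep}, if both fields are positive on a cube, they are also positive on its parent. Using $c\leq 1$, we get by induction that, a.s., every $n$-cube $Q$ with $L(Q)L'(Q)>0$ satisfies
$$0<\Big(\sqrt{L(Q)}+\sqrt{L'(Q)}\Big)^2\leq 4\ell-2(n+1).$$
This is impossible when $n+1\geq 2\ell$.
\end{proof}

\section{Preliminary lemmas}
\label{sec-lemmas}

In the first two lemmas we take $d=2$. Let $\Gamma$ be the group of all maps $x\mapsto gx+v$, where $v\in\D^2$ and $g$ is one of the eight linear isometries that preserve $\Z^2$. This group is countable. A measurable family $\mathcal A$ of closed subsets of the plane is called increasing if every closed set that contains a member of $\mathcal A$ belongs to $\mathcal A$.

\begin{lemma}
\label{dense}
Let $S$ and $S'$ be independent with the same law, let $\gamma,\gamma'\in\Gamma$, and let $\mathcal A$ be increasing. If $\P(\gamma S\cup\gamma'S'\in\mathcal A)>0$, then $\P(\Sigma^m\in\mathcal A)\to1$ as the integer $m$ tends to infinity.
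\end{lemma}

\begin{proof}
Choose $k$ such that the translation parts of $\gamma$ and $\gamma'$ belong to $B^{-k}\Z^2$. Both maps then send $k$-squares to $k$-squares. Condition on generations $0$ to $k$ in the constructions of $S$ and $S'$. By the branching property and the symmetry of the law of $S$, the set $\gamma S\cup\gamma'S'$ becomes a union of finitely many independent copies of $S$ in $k$-squares. The conditioning has only countably many possible outcomes. So there is a deterministic list $Q_1,\ldots,Q_j$ of $k$-squares, possibly with repetitions, such that the union of independent copies of $S$ in $Q_1,\ldots,Q_j$ belongs to $\mathcal A$ with positive probability.

In the Poisson system with intensity $1$, there are with positive probability $j$ distinct prolific particles of generation $k$ whose cubes are $Q_1,\ldots,Q_j$. Indeed, by (P), it is enough to ask for $j$ distinct prolific ancestors in the appropriate $0$-squares, and to prescribe the first $k$ choices of subsquares along one prolific line of descent from each of them. Another application of the branching property gives $p:=\P(\Sigma^1\in\mathcal A)>0$. Since $\Sigma^m$ is distributed as the union of $m$ independent copies of $\Sigma^1$, we conclude that $\P(\Sigma^m\in\mathcal A)\geq 1-(1-p)^m$.
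\end{proof}

The second lemma is deterministic. It will allow us to pass from arbitrary continua to crossings of squares. For a planar continuum $K$, let the width $w(K)$ and the height $h(K)$ be the lengths of the projections of $K$ on the first and on the second coordinate axis. We say that $K$ is \emph{balanced} if $w(K)=h(K)$.

\begin{lemma}
\label{unbalanced}
Let $K$ and $K'$ be nontrivial continua in the plane. There exists $\gamma\in\Gamma$ such that $K\cup\gamma K'$ contains a continuum which is not balanced.
\end{lemma}

\begin{proof}
We may assume that all subcontinua of $K$ and of $K'$ are balanced, since otherwise we can take for $\gamma$ the identity. In particular, $w(K)>0$ and $w(K')>0$. Let $p$ be a point of $K$ with maximal first coordinate, and let $p'$ be a point of $K'$ with minimal first coordinate. By (T1), there are nontrivial continua $C$ and $C'$, both of diameter less than $\frac12\min(w(K),w(K'))$, such that $p\in C\subset K$ and $p'\in C'\subset K'$.

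Since $C$ is nontrivial and balanced, it is contained neither in a horizontal line nor in a vertical line. It therefore has two points that differ in both coordinates. Let $\xi$ be their difference, and define $\xi'$ in the same way from $C'$. Replacing $(K',C',p',\xi')$ by its image under $(x_1,x_2)\mapsto(x_1,-x_2)$ if necessary, we may assume that the slopes of $\xi$ and $\xi'$ have opposite signs. This replacement does not affect the defining property of $p'$. The vectors $\xi$ and $\xi'$ are now linearly independent.

We claim that the compact set $C-C'=\{x-x':x\in C,\,x'\in C'\}$ has nonempty interior. This is a known property of planar continua (see \cite{BJJ}), but we give the short argument. Fix $v\in\R^2$. For every integer $M\geq 1$, the sets
$$\bigcup_{|i|\leq M}(C+i\xi)\qquad\hbox{and}\qquad\bigcup_{|i|\leq M}(C'+v+i\xi')$$
are continua, because consecutive translates intersect. In the coordinates associated with the basis $(\xi,\xi')$, the first one lies in a horizontal strip and the second one in a vertical strip, and these strips do not depend on $M$. By (T2), the two continua intersect when $M$ is large. Hence $v\in C-C'+\Z\xi+\Z\xi'$. The plane is thus covered by countably many translates of $C-C'$, and the claim follows from Baire's theorem.

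For $v\in C-C'$, the sets $C$ and $C'+v$ intersect, so that $K_v:=K\cup(K'+v)$ is a continuum. Furthermore $|p'+v-p|<\min(w(K),w(K'))$. It follows that the minimum of the first coordinate on $K_v$ is $p_1-w(K)$, and that its maximum is $p'_1+v_1+w(K')$. Therefore
$$w(K_v)=v_1+p'_1-p_1+w(K)+w(K'),$$
whereas $h(K_v)$ depends only on $v_2$. By the claim, $(C-C')\cap\D^2$ contains two points with the same second coordinate and different first coordinates. For at least one of them, $K_v$ is not balanced.
\end{proof}

Our last lemma deals with the supercritical case, in any dimension.

\begin{lemma}
\label{super}
If $\mu>B^d$, then $S$ is a.s.~the closure of its interior.
\end{lemma}

\begin{proof}
We have $c>1$. Fix $\theta\in(1,c)$ and set $\alpha:=(\sqrt c-\sqrt\theta)^2$. Markov's inequality and \eqref{laplace}, with $1+\lambda=\sqrt{c/\theta}$, give
$$\pi_{cy}([0,\theta y))\leq\exp\Big(\lambda\theta y-\frac{\lambda cy}{1+\lambda}\Big)=e^{-\alpha y},\qquad y>0.$$
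Choose $y$ so large that $\sum_{n\geq0}B^{d(n+1)}\exp(-\alpha\theta^ny)<1$, and consider a weight field with intensity $1$. The event $\{L([0,1]^d)\geq y\}$ has positive probability. Conditionally on this event, the preceding sum bounds the probability that $L(Q)<\theta^ny$ for some $n\geq 1$ and some $n$-cube $Q\subset[0,1]^d$. To see this, consider the first generation where this happens, and use (ii) and the stochastic monotonicity of $\pi_y$.

So $[0,1]^d\subset\Sigma^1$ with positive probability. By (P) and Baire's theorem, $S$ has nonempty interior with positive probability, hence almost surely. Applying this to the descendants of each individual, we find that a.s.~the cube of every individual contains an interior point of $S$. Each point of $S$ belongs to arbitrarily small such cubes, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{plane}}
\label{sec-proof}

In view of Lemma \ref{super}, we assume in this section that $d=2$ and $1<\mu\leq B^2$. The coupling enters through the following statement.

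\begin{proposition}
\label{balanced}
Let $S$ and $S'$ be independent with the same law, and let $\gamma,\gamma'\in\Gamma$. Almost surely, every continuum contained in $\gamma S\cup\gamma'S'$ is balanced.
\end{proposition}

Let us first explain why this implies the theorem.

\begin{proof}[Proof of Theorem \ref{plane}]
The connected components of the compact set $S$ are continua. Suppose that one of them is nontrivial with positive probability. Then, with positive probability, $S$ and an independent copy $S'$ both contain a nontrivial continuum. On this event, Lemma \ref{unbalanced} provides $\gamma\in\Gamma$ such that $S\cup\gamma S'$ contains a continuum which is not balanced. Since $\Gamma$ is countable, this contradicts Proposition \ref{balanced}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{balanced}]
Write $U:=\gamma S\cup\gamma'S'$ and argue by contradiction. After composing $\gamma$ and $\gamma'$ with the exchange of coordinates if necessary, we may assume that, with positive probability, $U$ contains a continuum $K$ such that $w(K)>h(K)$.

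For $a,b,r\in\D$ with $r>0$, we introduce two increasing families of closed sets.
\begin{enumerate}
\item[$\bullet$] $\mathcal H_{a,b,r}$ consists of the sets containing a continuum that lies in $\R\times(b,b+r)$ and meets both $\{x_1<a\}$ and $\{x_1>a+r\}$.
\item[$\bullet$] $\mathcal V_{a,b,r}$ consists of the sets containing a continuum that lies in $(a,a+r)\times\R$ and meets both $\{x_2<b\}$ and $\{x_2>b+r\}$.
\end{enumerate}
If $w(K)>h(K)$, we can choose $r\in\D$ strictly between these two numbers, and then $a,b\in\D$ such that $K\in\mathcal H_{a,b,r}$. By countability, there is a deterministic triple $(a,b,r)$ for which $\P(U\in\mathcal H_{a,b,r})>0$. We fix this triple and drop it from the notation.

The reflection $\rho(x_1,x_2):=(x_2-b+a,\,x_1-a+b)$ belongs to $\Gamma$ and maps $\mathcal H$ onto $\mathcal V$. Thus $\P(\rho U\in\mathcal V)>0$. By Lemma \ref{dense}, applied to $U$ and to $\rho U$, there is an integer $m$ such that
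$$\P(\Sigma^m\in\mathcal H)>\frac12\qquad\hbox{and}\qquad\P(\Sigma^m\in\mathcal V)>\frac12.$$
Let $L$ and $L'$ be the weight fields of Theorem \ref{coupling} with $\ell=m$, and let $\Sigma$ and $\Sigma'$ be the associated closed sets. Each of these sets has the law of $\Sigma^m$. By the last display and \eqref{corners}, the event
$$E:=\{\Sigma\in\mathcal H\}\cap\{\Sigma'\in\mathcal V\}\cap\{(\Sigma\cup\Sigma')\cap\D^2=\varnothing\}$$
has positive probability. Fix $n\geq 2m$ such that $a,b,r\in B^{-n}\Z$. We will show that, on $E$, some $n$-square $Q$ satisfies $L(Q)L'(Q)>0$, in contradiction with Theorem \ref{coupling}.

On the event $E$, let $K\subset\Sigma$ be a continuum as in the definition of $\mathcal H$. Let $\mathcal Q$ be the collection of all $n$-squares $Q$ that meet $K$ and satisfy $L(Q)>0$. This collection is finite and covers $K$. Declare two $n$-squares adjacent if they have a common side. Then $\mathcal Q$ is connected for this adjacency. Otherwise, we could split $\mathcal Q$ into two nonempty classes such that no square of the first class is adjacent to a square of the second one. The unions of the two classes would be closed sets that both meet $K$, together cover $K$, and intersect only at points of $B^{-n}\Z^2$. This is impossible because $K$ is connected and avoids $\D^2$.

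Since $a,b,r\in B^{-n}\Z$, the centers of all squares of $\mathcal Q$ lie in $\R\times(b,b+r)$. For the same reason, one of these centers lies in $\{x_1<a\}$ and another one in $\{x_1>a+r\}$. Consider the square lattice formed by the centers of all $n$-squares. We have found a nearest-neighbor path in this lattice that stays in $\R\times(b,b+r)$, joins $\{x_1<a\}$ to $\{x_1>a+r\}$, and visits only centers of squares where $L$ is positive.

In the same way, there is a nearest-neighbor path in the same lattice that stays in $(a,a+r)\times\R$, joins $\{x_2<b\}$ to $\{x_2>b+r\}$, and visits only centers of squares where $L'$ is positive. By (T2) the two paths intersect. Being paths in the same square lattice, they have a common vertex. This vertex is the center of an $n$-square $Q$ with $L(Q)L'(Q)>0$, which is the desired contradiction.
\end{proof}

\rem The coupling also gives an explicit bound at each generation. In the construction of $S$, let $p_n$ be the probability that the squares of the individuals of generation $n$ include a chain of adjacent squares joining the left and right sides of $[0,1]^2$. Apply Theorem \ref{coupling} with $\ell=(n+1)/2$. Inside $[0,1]^2$, a horizontal chain of $n$-squares occupied for $L$ and a vertical chain of $n$-squares occupied for $L'$ cannot coexist. By symmetry, the first one has probability at most $1/2$. On the other hand, the number of prolific ancestors whose prolific descendants alone produce a horizontal chain is Poisson with mean $\ell(1-1/\mu)p_n$. Hence $\exp(-\ell(1-1/\mu)p_n)\geq 1/2$, that is,
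$$p_n\leq\frac{\mu}{\mu-1}\,\frac{2\log2}{n+1}.$$

\section{Application to higher dimensions}
\label{sec-higher}

Properties (i) and (ii) of the weight field involve $\mu$ only through the constant $c$. For this reason, planar sections of the $d$-dimensional system are planar systems of the same type.

\begin{proof}[Proof of Theorem \ref{higher}]
The case $\mu>B^d$ is Lemma \ref{super}, so we assume that $c\leq1$. By (P), it is enough to prove that $\dim\Sigma^1\leq d-2$ a.s. The assertion about $D\backslash S$ will then follow from (T4).

Fix a countable dense subset $T$ of $\R$ such that $T\cap\D=\varnothing$. For $2\leq k\leq d$, call $k$-flat any affine subspace obtained by fixing $d-k$ of the coordinates at values in $T$. There are countably many flats.

Let $F$ be a $2$-flat, which we identify with $\R^2$ by means of its two free coordinates. Since $T\cap\D=\varnothing$, the map $Q\mapsto Q\cap F$ is a bijection from the $n$-cubes that meet $F$ onto the $n$-squares, and it respects the parent relation. The restriction of $L$ to these cubes is therefore a planar weight field with the same constant $c$. Consequently, $\Sigma^1\cap F$ is distributed as the limit set of the planar Poisson system with intensity $1$ and offspring mean $cB^2\leq B^2$. If $cB^2\leq1$, this set is empty. Otherwise, (P), Theorem \ref{plane} and (T3) show that it has dimension at most $0$. Thus, a.s., $\dim(\Sigma^1\cap F)\leq0$ for all $2$-flats $F$.

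On this event, we check by induction on $k$ that $\dim(\Sigma^1\cap F)\leq k-2$ for every $k$-flat $F$. Let $k\geq3$. The open boxes of $F$ that are products of intervals with endpoints in $T$ form a base of the topology of $F$. The boundary in $F$ of such a box is contained in finitely many $(k-1)$-flats. By the induction hypothesis and (T3), its intersection with $\Sigma^1$ has dimension at most $k-3$. The inductive definition of dimension then gives $\dim(\Sigma^1\cap F)\leq k-2$. The case $k=d$ is the desired result.
\end{proof}

We conclude by showing that the first assertion of Theorem \ref{plane} does not extend to the critical mean $B^d$ when $d\geq 3$, and that the bound of Theorem \ref{higher} can be attained when $d=3$.

\begin{proposition}
Let $d\geq3$ and $\mu=B^d$. If $B$ is large enough, then $S$ a.s.~contains a nontrivial continuum. In particular, $\dim S=1$ a.s.~when $d=3$ and $B$ is large.
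\end{proposition}

\begin{proof}
Recall that in Mandelbrot's percolation with parameter $p$, each of the $B^d$ subcubes of a retained cube is retained independently with probability $p$. We use two known results. First, if $p$ exceeds the site percolation threshold $p_c(\Z^d)$, then for all large $B$ the limit set connects opposite faces of $[0,1]^d$ with positive probability \cite{FG}. Second, $p_c(\Z^d)\leq p_c(\Z^3)<1/2$ \cite{CR}.

By the central limit theorem, $\pi_y([y,\infty))\to1/2$ as $y\to\infty$. We can thus fix $y$, independently of $B$, such that $p:=\pi_y([y,\infty))>p_c(\Z^d)$. Take a weight field with intensity $1$ and condition on the event $\{L([0,1]^d)\geq y\}$. Retain a cube contained in $[0,1]^d$ if $L\geq y$ on this cube and on all its ancestors. Since $c=1$, property (ii) and stochastic monotonicity show that the retained cubes dominate Mandelbrot's percolation with parameter $p$. So, for $B$ large, $\Sigma^1$ contains a nontrivial continuum with positive probability. By (P) and (T3) the same is true for $S$, and this probability must then be equal to $1$. The last assertion follows from (T3) and Theorem \ref{higher}.
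\end{proof}

\end{document}
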